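\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P_c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\sL}{\mathscr L}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Os}{\mathrm O_*}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
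\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Two generic pairwise interactions generate all mean-field dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the control of nonlocal continuity equations by finitely many scalar inputs, for probability measures on a compact manifold or with compact support in $\R^d$. We prove that, for a generic pair of smooth pairwise interactions, the iterated Lie-Lions brackets span a dense subspace of the space of all continuous nonlocal vector fields. This remains true for interactions deriving from symmetric potentials. Switching between the two interactions and their opposites then approximates every mean-field flow, with one control for all initial laws supported in a given compact set and for all numbers of agents. In dimension at least two, we also prove that a prescribed pairwise interaction, acting as a drift together with finitely many suitable external fields, has the same property in arbitrarily small time if and only if it depends on the law. We deduce approximate controllability at a cost independent of the number of agents, and the approximation of arbitrary continuous maps between measures on compact sets of densities. The proof of the first result combines oscillating perturbations of the kernels with Baire's theorem.
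\end{abstract}

\section{Introduction}

Let $M$ be either $\R^d$ or a compact connected manifold without boundary. A \emph{pairwise interaction} is a nonlocal vector field of the form $f(x,\mu)=\int K_f(x,y)\,d\mu(y)$, where $\mu$ is a compactly supported probability measure on $M$. Given two such fields, we consider the control system
\begin{equation}\label{two}
\partial_t\mu_t+\operatorname{div}\Big(\big(u_1(t)f(\cdot,\mu_t)+u_2(t)g(\cdot,\mu_t)\big)\mu_t\Big)=0 .
\end{equation}
The two real controls are common to the whole population. On empirical measures, \eqref{two} is the system of $N$ agents $\dot x_i=\frac1N\sum_j(u_1K_f+u_2K_g)(x_i,x_j)$.

Our aim is to determine which transformations of the population this system can produce. Boulard, Hayat, Piccoli and Tr\'elat \cite{BHPT} showed that a short cycle of the two flows follows the Lie-Lions bracket $\br fg$, up to an error bounded independently of $N$. They observed that this bracket is a three-body interaction and that longer brackets involve more and more agents. They left open the problem of controllability at a cost that is uniform in $N$. The main difficulty is that $f$ and $g$ are given by functions of two points, whereas a rank condition involves infinitely many directions at every point of an infinite-dimensional space.

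\paragraph{Generic pairs.}
For a residual set of pairs of smooth kernels, we prove that
\[
\overline{\Lie(f,g)}=\{\text{continuous nonlocal vector fields}\}
\]
(Theorem~\ref{thm:generic}). The closure is taken for uniform convergence in $(x,\mu)$ when $x$ and the support of $\mu$ stay in a compact set. On a compact manifold, it is thus uniform over all probability measures. The result also holds among kernels $-\nabla_xW(x,y)$ with $W$ symmetric, which define the Wasserstein gradient flows of interaction energies.

As a consequence, system \eqref{two} is \emph{universal}. Given a Lipschitz nonlocal field $h$, which may be an interaction of any order, a compact set $Q$ and $\varepsilon>0$, there is a control whose effect on every agent differs by less than $\varepsilon$ from that of the time-one flow of $h$. This control depends neither on the initial law, supported in $Q$, nor on the number of agents.

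\paragraph{Prescribed interactions.}
In many models the interaction cannot be chosen or switched off, and the controls act through external fields:
\[
\partial_t\mu_t+\operatorname{div}\Big(\Big(\int K(\cdot,y)\,d\mu_t(y)+\sum_{i=1}^ku_i(t)f_i\Big)\mu_t\Big)=0 .
\]
Assume that $d\geq2$ and that $f_1,\dots,f_k$ generate a dense Lie algebra of ordinary vector fields. We prove that this system is universal in arbitrarily small time if and only if $\partial_yK$ is not identically zero (Theorem~\ref{thm:drift}). No genericity is required, so that all nonconstant convolution kernels in $C_b^\infty$ are covered.

\paragraph{Controllability.}
For a universal system and a given accuracy, a finite list of controls steers every population which is not too concentrated to every target (Theorem~\ref{thm:cost}). The cost is therefore bounded independently of $N$. This answers the question of \cite{BHPT} for generic pairs, although we obtain no explicit dependence on the accuracy. On $\R^d$, a universal system also approximates every continuous map from a compact set of densities with uniformly bounded supports into the Wasserstein space (Theorem~\ref{thm:operators}).

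\paragraph{Method.}
We add to $g$ a very small perturbation oscillating at a high frequency. Repeated brackets with $f$ amplify it, and the bracket of two waves in quadrature leaves a field that does not oscillate. At leading order, brackets act on the amplitudes by multiplication, which makes the Stone-Weierstrass theorem available. We obtain in this way all fields vanishing on the common zeros of $f$ and $g$. Since $\mu$ is an infinite-dimensional parameter, these zeros cannot in general be removed by perturbation. We use the Lions term of the bracket to show that any remaining obstruction yields a law at equilibrium for both interactions. Such laws are excluded by a dimension count.

\paragraph{Related work.}
Lobry \cite{Lobry} proved that a generic pair of vector fields on a finite-dimensional manifold is controllable. This was extended to finite ensembles in \cite{ABS,AS20}, and to equivariant systems by Agrachev and Letrouit \cite{AL}. The latter result covers a fixed number $N$ of agents driven by generic $N$-body fields. In \cite[Section~1.4]{AL}, the authors ask for an infinite-dimensional version of Lobry's theorem, with the control of measures as a possible application. Theorem~\ref{thm:generic} is such a version. Genericity results for Schr\"odinger equations can be found in \cite{MS}.

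For nonlocal continuity equations, a bracket condition for the local controllability of finitely many observables is given in \cite{GPS}, from which we borrow the lift to a space of continuous maps. Controls depending on space and time are studied in \cite{DMR}. Finite families generating dense Lie algebras of ordinary vector fields are constructed in \cite{AS22,JC}. Transformers, whose parameters are all adjustable, interpolate finitely many pairs of measures \cite{GRR} and approximate continuous functions of $(x,\mu)$ \cite{FHP}. In \cite{FNC}, continuous maps between measures are approximated by measure-dependent pushforwards. Theorem~\ref{thm:operators} obtains such approximations from the flow of a fixed control system.

Our two main theorems have analogs for finite-dimensional quantum systems \cite{Lloyd,Dodd}. Extracting a slow term from a product of oscillations goes back to Nash \cite{Nash}, and is combined with Baire's theorem in \cite{DLS}. The use of brackets to generate polynomials in a parameter comes from ensemble control \cite{LK}. To our knowledge, Theorems~\ref{thm:generic} and~\ref{thm:drift} are new, as is the generic approximate controllability of \eqref{two} from a single law.

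\medskip
Section~\ref{sec:flows} defines universal systems and reduces universality to the density of a Lie algebra. Theorems~\ref{thm:generic} and~\ref{thm:drift} are proved in Sections~\ref{sec:generic} and~\ref{sec:drift}. Section~\ref{sec:applications} contains the applications, and Section~\ref{sec:conclusion} some open questions. Two technical lemmas are proved in the appendix.

\section{Nonlocal flows and universality}\label{sec:flows}

\subsection{Fields, brackets and lifts}

Throughout the paper, $M$ is either $\R^d$, in which case we set $n=d$, or a compact connected real-analytic submanifold of $\R^n$ without boundary, of dimension $d\geq1$. Every compact connected smooth manifold without boundary is diffeomorphic to such a submanifold. Distances, including the Wasserstein distance $W_2$, are measured in $\R^n$, and gradients refer to the induced metric.

Let $\Pc$ be the set of compactly supported probability measures on $M$, and let $\cX=M\times\Pc$. For a compact set $Q\subset M$, the set $\cX_Q=Q\times\cP(Q)$ is compact for the distance $|x-x'|+W_2(\mu,\mu')$. We call a map on $\cX$ \emph{continuous}, or \emph{locally Lipschitz}, if its restriction to every $\cX_Q$ is continuous, or Lipschitz. Convergence of such maps always refers to the seminorms
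\[
\|F\|_Q=\max_{(x,\mu)\in\cX_Q}|F(x,\mu)| .
\]
We denote by $\cV$ the Fr\'echet space of continuous maps $w:\cX\to\R^n$ such that $w(x,\mu)\in T_xM$. A field is \emph{local} if it does not depend on $\mu$.

A scalar or vector-valued map is \emph{polynomial}, of degree at most $m$, if it can be written as
\[
F(x,\mu)=\int_{M^m}\kappa(x;y_1,\dots,y_m)\,d\mu^{\otimes m}(y_1,\dots,y_m),\qquad \kappa\in C_b^\infty(M^{m+1}).
\]
Here $C_b^\infty$ is the Fr\'echet space of smooth maps that are bounded together with all their derivatives. Let $\cB\subset\cV$ be the space of polynomial fields with kernels tangent to $M$ at $x$. For $M=\R^d$, this is the class $\mathcal B_L$ of \cite{BHPT}. Pairwise interactions are the elements of $\cB$ of degree at most one. Scalar polynomials of degree one separate the points of $\cX$, so that $\cB$ is dense in $\cV$ by the Stone-Weierstrass theorem.

For $f,g\in\cB$ and $F$ polynomial, we set, as in \cite{BHPT},
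\begin{equation}\label{derivative}
\sL_fF=\sum_{j=1}^m\int\partial_{y_j}\kappa\,f(y_j,\mu)\,d\mu^{\otimes m},\qquad
\cD_fF=\partial_xF\,f+\sL_fF,\qquad \br fg=\cD_fg-\cD_gf .
\end{equation}
These maps are polynomial, and $\cD_f$ is a derivation. The bracket makes $\cB$ a Lie algebra, and $[\cD_f,\cD_g]=\cD_{\br fg}$. We write $\ad_fg=\br fg$.

These facts can be read on the following lift (see \cite[Section~4]{GPS}). Given $Q$ and $\mu\in\cP(Q)$, we define
\[
\widehat F(X)(x)=F(X(x),X_\#\mu),\qquad X\in C(Q;\R^n),\quad x\in Q .
\]
When $M$ is compact, we first extend the kernels by means of the nearest-point projection and a fixed cutoff in each variable. The lift of a polynomial map is smooth for the supremum norm, and each of its derivatives is bounded independently of $Q$ and $\mu$. At every $X$ with values in $M$, we have $D\widehat F\,\widehat f=\widehat{\cD_fF}$, and hence $[\widehat f,\widehat g]=\widehat{\br fg}$. The flow of $\widehat f$ preserves $C(Q;M)$.

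A field $h\in\cV$ is \emph{admissible} if it is locally Lipschitz and satisfies $|h(x,\mu)|\leq C\big(1+|x|+(\int|y|^2d\mu)^{1/2}\big)$. This includes $\cB$ and the fields of \cite[Assumption~2.3]{BHPT}. By the Cauchy-Lipschitz theorem for the lift, the equations
\[
\partial_tT_t^h(x,\mu)=h\big(T_t^h(x,\mu),T_t^h(\cdot,\mu)_\#\mu\big),\qquad T_0^h(x,\mu)=x,
\]
have a unique global solution. It is continuous in $(t,x,\mu)$ by Dobrushin's coupling argument \cite{Dobrushin}. The curve $T_t^h(\cdot,\mu)_\#\mu$ solves the continuity equation of $h$.

\subsection{Universal systems}

We compose continuous maps $S,T:\cX\to M$ by the rule $(S\diamond T)(x,\mu)=S\big(T(x,\mu),T(\cdot,\mu)_\#\mu\big)$. This operation is continuous, since $S$ is uniformly continuous on every $\cX_Q$.

Let $f_0,\dots,f_k\in\cB$. We consider the system
\begin{equation}\label{system}
\partial_t\mu_t+\operatorname{div}\Big(\Big(f_0+\sum_{i=1}^ku_i(t)f_i\Big)(\cdot,\mu_t)\,\mu_t\Big)=0 .
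\end{equation}
A \emph{control of duration} $\tau\geq0$ is a piecewise constant map $u:[0,\tau]\to\R^k$. We denote by $T^u$ the corresponding composition of flows, and by $\Phi^u\mu=T^u(\cdot,\mu)_\#\mu$ the final law.

\begin{definition}
System \eqref{system} is \emph{universal} if, for every admissible field $h$, every compact set $Q$ and all $\varepsilon,\tau>0$, there is a control $u$ of duration at most $\tau$ such that
\[
|T^u(x,\mu)-T_1^h(x,\mu)|<\varepsilon\qquad\forall x\in Q\qquad\forall\mu\in\cP(Q).
\]
\end{definition}

For $t\geq0$, let $\cR_t$ be the set of maps which, for every $\tau>t$, are limits of maps $T^u$ with $u$ of duration at most $\tau$. These sets are closed and increase with $t$. They satisfy $\cR_s\diamond\cR_t\subset\cR_{s+t}$ and $\cR_0=\bigcap_{t>0}\cR_t$. We set
\[
\cH_c=\{h\text{ admissible}\mid T_t^h\in\cR_{ct}\ \ \forall t\geq0\}\quad(c\geq0),\qquad
\fg=\{h\in\cB\mid \pm h\in\cH_0\}.
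\]
Universality means that $\cH_0$ contains every admissible field. The next lemma adapts the saturation technique of Jurdjevic and Kupka \cite{JK}.

\begin{lemma}\label{lem:saturation}
The following properties hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item An admissible field which is a limit in $\cV$ of elements of $\cH_c$ belongs to $\cH_c$.
\item If $h\in\cH_c\cap\cB$, $h'\in\cH_{c'}\cap\cB$ and $s,s'\geq0$, then $sh+s'h'\in\cH_{sc+s'c'}$.
\item If $h,w\in\cB$ and $h+sw\in\cH_1$ for every $s>0$, then $w\in\cH_0$.
\item The set $\fg$ is a Lie algebra containing $f_1,\dots,f_k$. If it is dense in $\cV$, then \eqref{system} is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_j\to h$, and fix $Q$ and $t$. Let $Q'$ be a compact set containing the points of $M$ at distance at most one from the trajectories of $h$ issued from $\cX_Q$, up to time $t$. Let $L$ be the Lipschitz constant of $h$ on $\cX_{Q'}$. As long as $e(s)=\|T_s^{h_j}-T_s^h\|_Q\leq1$, we have
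\[
e(s)\leq\int_0^s\big(2Le(s')+\|h_j-h\|_{Q'}\big)\,ds' .
\]
Gronwall's inequality proves (i). Note that no uniform bound on the Lipschitz constants of the $h_j$ is needed.

For $h,h'\in\cB$, Taylor's formula applied to the lifts gives
\[
T_t^{h'}\diamond T_t^h=T_t^{h+h'}+\mathrm O(t^2),\qquad
T_{-t}^{h'}\diamond T_{-t}^h\diamond T_t^{h'}\diamond T_t^h=T_{t^2}^{\br h{h'}}+\mathrm O(|t|^3),
\]
uniformly on $\cX$, as in \cite[Lemma~A.3]{BHPT}. The lifted flows at time $t$ are $e^{C|t|}$-Lipschitz. Iterating $j$ times, with steps $t/j$ and $\sqrt{t/j}$ respectively, we thus approximate $T_t^{h+h'}$ and $T_t^{\br h{h'}}$ as $j\to\infty$. Since $T_t^{sh}=T_{st}^h$, this proves (ii) and shows that $\fg$ is a Lie algebra.

In (iii), given $c>0$, we have $w+h/s\in\cH_c$ for $s\geq1/c$. By (i), $w\in\bigcap_{c>0}\cH_c=\cH_0$. Since $f_0\pm sf_i\in\cH_1$, this gives $f_i\in\fg$. The last assertion follows from (i).
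\end{proof}

Let $G$ be the group of diffeomorphisms of $M$ joined to the identity by a smooth compactly supported isotopy. If $\fg$ contains all smooth compactly supported local fields, then $G\subset\cR_0$, as is seen by approximating the velocity of the isotopy by a field that is piecewise constant in time.

\section{Generic pairs of interactions}\label{sec:generic}

In this section, $\cI$ denotes either of the following two Fr\'echet spaces:
\begin{itemize}
\item the space of kernels $K\in C_b^\infty(M^2;\R^n)$ with $K(x,y)\in T_xM$;
\item the space of symmetric potentials $W\in C_b^\infty(M^2;\R)$, with associated kernels $K=-\nabla_xW$.
\end{itemize}
We denote an element of $\cI$ by the pairwise interaction that it defines. A property is \emph{generic} if it holds on a countable intersection of dense open subsets of $\cI^2$. Such an intersection is dense by Baire's theorem.

\begin{theorem}\label{thm:generic}
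For a generic pair $(f,g)\in\cI^2$, the Lie algebra $\Lie(f,g)$ is dense in $\cV$. For such a pair, system \eqref{two} is universal, and it remains so after the addition of any drift $f_0\in\cB$.
\end{theorem}

The second assertion follows from the first by Lemma~\ref{lem:saturation}. We denote by $\fL=\fL(f,g)$ the closure of $\Lie(f,g)$ in $\cV$. It is a closed subspace, but the bracket is not continuous for this topology. We establish three generic properties, and then show that they imply $\fL=\cV$. The first two rely on the following observation.

\begin{lemma}\label{lem:baire}
Let $\Gamma:\cI^2\to\cV$ be continuous. Assume that, for every $(f,g)$, every neighborhood $\mathcal O$ of $(f,g)$, every compact set $Q$ and every $\varepsilon>0$, there are $(f',g')\in\mathcal O$ and $b\in\Lie(f',g')$ such that $\|b-\Gamma(f,g)\|_Q<\varepsilon$. Then $\Gamma(f,g)\in\fL(f,g)$ generically. This applies in particular if $\Gamma(f,g)\in\fL(f,g)$ for a dense set of pairs.
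\end{lemma}

\begin{proof}
For every Lie polynomial $P$, the map $(f,g)\mapsto P(f,g)\in\cV$ is continuous by \eqref{derivative}. The set of pairs for which some $P$ satisfies $\|P(f,g)-\Gamma(f,g)\|_Q<\varepsilon$ is therefore open. It is dense by the assumption and the continuity of $\Gamma$. We intersect these sets along an exhaustion of $M$ by compact sets and a sequence $\varepsilon\to0$.
\end{proof}

\subsection{Oscillating perturbations}

\begin{proposition}\label{prop:waves}
For a generic pair $(f,g)$, we have
\begin{equation}\label{slow}
(\nabla\psi\cdot f)\,(\nabla\psi\cdot b)^{2j}\,a^2\,|\nabla\psi|^2\,\nabla\psi\in\fL
\end{equation}
for all $\psi\in C_b^\infty(M)$, $b\in\fL$, $j\in\{0,1\}$, and every scalar polynomial $a$ of degree at most one. The same holds with $g$ in place of $f$.
\end{proposition}

\begin{proof}
We fix $\psi$, $j$, a Lie polynomial $P$ and $a(x,\mu)=\int\alpha(x,y)\,d\mu(y)$. Let $\Gamma(f,g)$ be the field \eqref{slow} with $b=P(f,g)$. It suffices to check the assumption of Lemma~\ref{lem:baire} for $\Gamma$. Indeed, we may then let $P$ range over the Lie polynomials with rational coefficients, and $\psi,\alpha$ over countable sets that are dense for $C^1$ convergence on compact sets. The general case follows because $\fL$ is closed, and the last assertion follows by exchanging $f$ and $g$.

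\emph{Step 1: brackets of oscillating fields.}
We write $F_\lambda=\Os(\lambda^s)$ for a family of polynomial maps, indexed by $\lambda\geq1$, with kernels in a fixed number of variables whose derivatives of each order $i\geq0$ are bounded by $C_i\lambda^{s+i}$. By \eqref{derivative} and the Leibniz rule,
\begin{equation}\label{rule1}
\br{\Os(\lambda^s)}{\Os(\lambda^{s'})}=\Os(\lambda^{s+s'+1}).
\end{equation}
Let $A,B\in\cB$ be independent of $\lambda$, and let $\beta,\gamma\in\{1,\cos,\sin\}$ be evaluated at $\lambda\psi(x)$. We have
\[
\cD_{\gamma A}(\beta B)=\lambda\gamma\beta'(\nabla\psi\cdot A)B+\beta\,\cD_{\gamma A}B .
\]
In the last term, only the kernel of $B$ is differentiated. This term, which contains the whole Lions derivative, is thus $\Os(1)$. Hence
\begin{equation}\label{rule2}
\lambda^{-1}\br{\gamma A}{\beta B}=\gamma\beta'(\nabla\psi\cdot A)B-\beta\gamma'(\nabla\psi\cdot B)A+\Os(\lambda^{-1}).
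\end{equation}

\emph{Step 2: the perturbation.}
We fix $(f,g)$ and a neighborhood $\mathcal O$. For an integer $r$, let $g_\lambda$ be obtained by adding to $g$ the interaction associated with the symmetric potential
\[
W_\lambda(x,y)=-\lambda^{-r-1}\big(\alpha(x,y)\sin(\lambda\psi(x))+\alpha(y,x)\sin(\lambda\psi(y))\big).
\]
This is allowed for both choices of $\cI$. The derivatives of $W_\lambda$ of order at most $r$ tend uniformly to zero. We can therefore fix $r$, larger than the degree of $P$, such that $(f,g_\lambda)\in\mathcal O$ for all large $\lambda$. With $E=a\nabla\psi$, we have
\[
g_\lambda=g+\lambda^{-r}\big(\cos(\lambda\psi)E+\Os(\lambda^{-1})\big).
\]
By \eqref{rule1} and induction, replacing $g$ with $g_\lambda$ changes a bracket of length $\ell\leq r$ by $\Os(\lambda^{\ell-1-r})$. In particular, $b_\lambda=P(f,g_\lambda)$ satisfies $b_\lambda=b+\Os(\lambda^{-1})$.

\emph{Step 3: amplification and rectification.}
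We set $\sigma=\nabla\psi\cdot f$, and we fix a multiple $m$ of four with $m>r$. By \eqref{rule1} and \eqref{rule2}, the operator $\lambda^{-1}\ad_f$ sends $\beta B+\Os(\lambda^{-1})$ to $\sigma\beta'B+\Os(\lambda^{-1})$. The operator $\lambda^{-1}\ad_{b_\lambda}$ acts in the same way, with $\nabla\psi\cdot b$ in place of $\sigma$. Moreover, $\lambda^{r-m}\ad_f^mg=\Os(\lambda^{-1})$, because $\ad_f^mg$ does not depend on $\lambda$. For every odd $\ell\geq1$, the algebra $\Lie(f,g_\lambda)$ thus contains
\begin{align*}
v_\lambda&=\lambda^{r-m}\ad_f^mg_\lambda=\sigma^m\cos(\lambda\psi)E+\Os(\lambda^{-1}),\\
w_\lambda&=\lambda^{-\ell-2j}\ad_f^\ell\ad_{b_\lambda}^{2j}v_\lambda=\pm\sigma^{m+\ell}(\nabla\psi\cdot b)^{2j}\sin(\lambda\psi)E+\Os(\lambda^{-1}),
\end{align*}
with a sign independent of $\lambda$. We apply \eqref{rule1} and \eqref{rule2} once more. Since $\cos^2+\sin^2=1$, the leading term does not oscillate:
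\[
\pm\lambda^{-1}\br{v_\lambda}{w_\lambda}=\sigma^{2m+\ell}(\nabla\psi\cdot b)^{2j}(\nabla\psi\cdot E)E+\Os(\lambda^{-1})=\sigma^{2m+\ell-1}\,\Gamma(f,g)+\Os(\lambda^{-1}).
\]
Let $S>\sup\sigma^{2m}$. Taking linear combinations over $\ell$, we see that, for every integer $i\geq1$, the field
\[
\big(1-(1-\sigma^{2m}/S)^i\big)\,\Gamma(f,g)
\]
is a uniform limit of elements of $\Lie(f,g_\lambda)$ as $\lambda\to\infty$. Since $\Gamma(f,g)$ vanishes wherever $\sigma$ does, these fields converge to $\Gamma(f,g)$ in $\cV$ as $i\to\infty$, by Dini's theorem. Choosing first $i$ and then $\lambda$ large, we obtain the assumption of Lemma~\ref{lem:baire}.
\end{proof}

\subsection{Invariance and nondegeneracy}

The next property allows us to take the brackets of $f$ and $g$ with smooth elements of $\fL$, although these are only uniform limits of elements of $\Lie(f,g)$.

\begin{proposition}\label{prop:invariance}
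For a generic pair $(f,g)$, we have $\br fw\in\fL$ and $\br gw\in\fL$ for every $w\in\fL\cap\cB$.
\end{proposition}

\begin{proof}
By symmetry, we only consider $f$. Let $U_t^f:\cV\to\cV$ be the pullback by the flow of $f$, constructed in Lemma~\ref{lem:pullback}.

Assume first that the kernels of $f$ and $g$ are real-analytic, and let $b\in\Lie(f,g)$. The kernels of $f$ and $b$ extend holomorphically to complex neighborhoods of their domains. Given a compact set $Q'$, there are therefore $\rho,C>0$ such that, for every $\mu\in\cP(Q')$, the lifts defined by these extensions are holomorphic and bounded by $C$ on the ball of radius $\rho$ about the inclusion in $C(Q';\mathbb C^n)$. By Cauchy's inequality, taking a bracket with $\widehat f$ multiplies the supremum norm by at most $2C/\delta$, provided that the radius is reduced by $\delta$. With $\delta=\rho/(2i)$, we obtain
\[
\|\ad_f^ib\|_{Q'}\leq C(4Ci/\rho)^i\qquad\forall i\geq1 .
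\]
Let $\Lambda$ be a continuous linear form on $\cV$ that vanishes on $\fL$. By Lemma~\ref{lem:pullback}, the $i$th derivative of $t\mapsto\Lambda(U_t^fb)$ is $\Lambda(U_t^f\ad_f^ib)$, and on each bounded interval it is bounded by $C_1^{i+1}i!$ for some $C_1$. This function is thus analytic on $\R$. All its derivatives vanish at zero, so that it vanishes identically. By the Hahn-Banach theorem, $U_t^fb\in\fL$ for every $t$.

Analytic pairs are dense in $\cI^2$. On $\R^d$, this follows by convolution with Gaussians. On a compact manifold, we approximate by ordinary polynomials in the $C^\infty$ topology, and then project on $T_xM$ or symmetrize. By Lemma~\ref{lem:baire}, a generic pair therefore satisfies $U_t^fP(f,g)\in\fL$ for every rational $t$ and every Lie polynomial $P$ with rational coefficients. Since $U_t^f$ is continuous, $U_t^f\fL\subset\fL$ for rational $t$. For $w\in\fL\cap\cB$, the field $\br fw=\lim_{t\to0}(U_t^fw-w)/t$ belongs to $\fL$.
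\end{proof}

\begin{proposition}\label{prop:transversality}
For a generic pair $(f,g)$, the pair of kernels $K=(K_f,K_g)$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\partial_yK(x,y)=0$, then $d=1$ and $\partial_y^2K(x,y)\neq0$.
\item There is no $\mu\in\Pc$ such that $f(\cdot,\mu)$ and $g(\cdot,\mu)$ both vanish on $\supp\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:sard} in local coordinates, identifying vectors and covectors by the metric. For both choices of $\cI$, we may add arbitrary symmetric potentials to $f$ and $g$.

At a point $(x,y)$ with $x\neq y$, the jet of a symmetric potential is arbitrary. The condition $\partial_yK=0$ consists of $2d^2$ independent equations, and $2d^2>2d$ if $d\geq2$. For $d=1$, the condition $\partial_yK=\partial_y^2K=0$ consists of four independent equations in two unknowns. On the diagonal, $\partial_x\partial_yW(x,x)$ is an arbitrary symmetric form. The vanishing of the symmetric parts of $\partial_yK_f(x,x)$ and $\partial_yK_g(x,x)$ consists of $d(d+1)>d$ independent equations. This proves (i).

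For (ii), we fix a compact set $Q$. The set of pairs such that
\[
\min_{\mu\in\cP(Q)}\int\big(|f(y,\mu)|^2+|g(y,\mu)|^2\big)\,d\mu(y)>0
\]
is open, and it suffices to prove that it is dense. Let $\Omega\supset Q$ be a relatively compact open subset of $M$. By polynomial approximation, with a cutoff if $M=\R^d$, we may assume that $K$ is a finite sum of terms $A(x)\varphi(y)$ on $\Omega^2$. The restrictions to $\Omega$ of the maps $\int K(\cdot,y)\,d\mu(y)$, for $\mu\in\cP(Q)$, then belong to a space $H$ of finite dimension $D$.

We now add to $(f,g)$ the pair of local fields $v=(\nabla V_1,\nabla V_2)$, with $V_1,V_2\in C_b^\infty(M)$, which corresponds to the potentials $-V_i(x)-V_i(y)$. Suppose that both new fields vanish on the support of some $\mu\in\cP(Q)$. If this support contains $D+1$ distinct points $y_i$, then
\[
v(y_i)+h(y_i)=0\quad(1\leq i\leq D+1)\qquad\text{for some }h\in H .
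\]
These are $2d(D+1)$ equations in the $d(D+1)+D$ unknowns $(y_i)$ and $h$. Otherwise, $\mu=\sum_{j=1}^\ell m_j\delta_{y_j}$ with $\ell\leq D$ distinct points and $\sum_jm_j=1$, and
\[
v(y_i)+\sum_{j=1}^\ell m_jK(y_i,y_j)=0\quad(1\leq i\leq\ell).
\]
These are $2d\ell$ equations in $d\ell+\ell-1$ unknowns. In both cases there are more equations than unknowns, and the values of $v$ at distinct points are arbitrary. By Lemma~\ref{lem:sard}, there are arbitrarily small $V_1,V_2$ for which none of these systems has a solution.
\end{proof}

\subsection{Density of the Lie algebra}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We fix a pair satisfying the conclusions of Propositions~\ref{prop:waves}, \ref{prop:invariance} and~\ref{prop:transversality}.

\emph{Step 1: multiplication by continuous functions.}
Let $\psi\in C_b^\infty(M)$. We set
\[
w_\psi=(\nabla\psi\cdot f)|\nabla\psi|^2\nabla\psi,\qquad \theta=(\nabla\psi\cdot f)^2|\nabla\psi|^4,\qquad
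\mathcal A=\{c\in C(\cX)\mid c\,w_\psi\in\fL\}.
\]
The set $\mathcal A$ is a closed subspace, and it contains $1$ by \eqref{slow} with $j=0$. Polarizing \eqref{slow} with $j=1$ in $a$ and in $b$, we get $(\nabla\psi\cdot b)(\nabla\psi\cdot b')a\in\mathcal A$ for all $b,b'\in\fL$ and every $a$ of degree at most one.

Given $c\in\mathcal A$, we may take $b=c\,w_\psi$ and $b'=f$, which gives $\theta ac\in\mathcal A$. Iterating with $a=1$, we obtain $\theta^iac\in\mathcal A$ for every $i\geq1$. Hence $(1-(1-\theta/S)^i)ac\in\mathcal A$, where $S>\sup\theta$. Since $w_\psi$ vanishes wherever $\theta$ does, Dini's theorem gives $ac\in\mathcal A$. Therefore $\mathcal A$ contains all products of polynomials of degree at most one, and $\mathcal A=C(\cX)$ by the Stone-Weierstrass theorem.

\emph{Step 2: the exceptional set.}
We introduce
\[
\mathcal N=\{w\in\cV\mid C(\cX)\,w\subset\fL\},\qquad
Z=\big\{(x,\mu)\in\cX\ \big|\ \{w(x,\mu)\mid w\in\mathcal N\}\neq T_xM\big\}.
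\]
By Step~1, $w_\psi\in\mathcal N$. If $f(x,\mu)\neq0$, the vectors $p\in T_xM$ with $p\cdot f(x,\mu)\neq0$ span $T_xM$, and so do the vectors $w_\psi(x,\mu)$. Hence $f$ vanishes on $Z$, and so does $g$ by symmetry. We shall use the following two facts.
\begin{enumerate}[label=(\alph*)]
\item Every $w\in\cV$ that vanishes on $Z$ belongs to $\fL$.
\item If $\varphi\in C(\cX)$ and $\varphi\cB\subset\fL$, then $\varphi$ vanishes on $Z$.
\end{enumerate}
In (a), the field $w$ agrees at each point of $\cX_Q$ with some element of $\mathcal N$. A partition of unity combines finitely many of these elements into a uniform approximation of $w$ on $\cX_Q$. In (b), the density of $\cB$ gives $\varphi\cV\subset\fL$, and thus $\varphi\cV\subset\mathcal N$.

By (a), it remains to prove that $Z$ is empty.

\emph{Step 3: the whole of $\fL$ vanishes on $Z$.}
Let $J$ be the set of scalar polynomials that vanish on $Z$. Let $\varphi\in J$, $w\in\cB$ and $h\in\{f,g\}$, and let $\chi$ be a polynomial in one variable with $\chi(0)=0$ and $\chi'(0)=1$. By (a) and Proposition~\ref{prop:invariance}, $\fL$ contains
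\[
\br h{\chi(\varphi)w}=\chi'(\varphi)(\cD_h\varphi)\,w+\chi(\varphi)\big(\br hw+\sL_wh\big)-\sL_{\chi(\varphi)w}h .
\]
The functions $\chi'(\varphi)-1$ and $\chi(\varphi)$ vanish on $Z$. Using (a) again, we obtain
\begin{equation}\label{key}
(\cD_h\varphi)\,w-\sL_{\chi(\varphi)w}h\in\fL .
\end{equation}
We first take $\chi(s)=s(1-s^2/S)^i$, with $S>\sup\varphi^2$. As $i\to\infty$, $\chi(\varphi)$ tends uniformly to zero, and so does the second term of \eqref{key}, in which $\chi(\varphi)$ is not differentiated. Hence $(\cD_h\varphi)w\in\fL$, and $\cD_h\varphi\in J$ by (b). Taking now $\chi(s)=s$ in \eqref{key}, we also get
\begin{equation}\label{lions}
\sL_{\varphi w}f\in\fL,\qquad \sL_{\varphi w}g\in\fL\qquad\forall\varphi\in J\qquad\forall w\in\cB .
\end{equation}
The fields $b\in\cB$ that vanish on $Z$ and satisfy $\cD_bJ\subset J$ form a Lie algebra, by \eqref{derivative} and the identity $[\cD_b,\cD_{b'}]=\cD_{\br b{b'}}$. This algebra contains $f$ and $g$. Consequently, every element of $\fL$ vanishes on $Z$.

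\emph{Step 4: a point of $Z$ gives a common equilibrium.}
We set $\varphi=|f|^2+|g|^2\in J$ and $K=(K_f,K_g)$. For a smooth compactly supported local field $e$, we consider
\[
I_e(x,\mu)=\int\partial_yK(x,y)\,e(y)\,\varphi(y,\mu)\,d\mu(y).
\]
By \eqref{lions} and Step~3, the components of $I_e$ belong to $J$, and so do those of $\cD_fI_e$ and $\cD_gI_e$.

Assume that $(x,\mu)\in Z$. By Proposition~\ref{prop:transversality}~(ii), the open set $O=\{y\mid\varphi(y,\mu)>0\}$ meets $\supp\mu$. Since $I_e(x,\mu)=0$ for every $e$, we have
\begin{equation}\label{flat}
\partial_yK(x,y)=0\qquad\forall y\in O\cap\supp\mu .
\end{equation}
For $d\geq2$, this contradicts Proposition~\ref{prop:transversality}~(i). For $d=1$, let $e$ be supported in $O$ and let $h\in\{f,g\}$. Using $h(x,\mu)=0$ and \eqref{flat}, we find
\[
0=\cD_hI_e(x,\mu)=\int\partial_y^2K(x,y)\big[e(y),h(y,\mu)\big]\,\varphi(y,\mu)\,d\mu(y).
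\]
By Proposition~\ref{prop:transversality}~(i), $\partial_y^2K(x,\cdot)$ has no zero on $O\cap\supp\mu$. Therefore $f(\cdot,\mu)$ and $g(\cdot,\mu)$ vanish on this nonempty set, contrary to the definition of $O$. Hence $Z$ is empty and $\fL=\cV$.
\end{proof}

\section{Prescribed interactions and external fields}\label{sec:drift}

We now consider \eqref{system} when the drift is a given pairwise interaction and the controlled fields are local. The hypothesis on these fields in the next theorem holds for $\partial_j$ and $e^{-|x|^2}\partial_j$, $1\leq j\leq d$, on $\R^d$, since their brackets contain all ordinary polynomial fields multiplied by the Gaussian (see \cite{AS22}). On spheres, tori and all other compact homogeneous spaces, it can be achieved with two fields \cite{JC}.

\begin{theorem}\label{thm:drift}
Let $d\geq2$, and let $f_1,\dots,f_k\in\cB$ be local fields whose Lie algebra is dense in the space of continuous local fields, for uniform convergence on compact sets. Let $f_0(x,\mu)=\int K(x,y)\,d\mu(y)$ be a pairwise interaction. Then \eqref{system} is universal if and only if $\partial_yK$ is not identically zero.
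\end{theorem}

The drift can be neither reversed nor amplified directly. We achieve both by conjugating it with oscillating diffeomorphisms.

\begin{proof}
If $\partial_yK=0$, the maps $T^u$ do not depend on $\mu$, and the system is not universal. Assume from now on that $\partial_y\kappa$ is not identically zero, for some component $\kappa$ of $K$ in $\R^n$.

By Lemma~\ref{lem:saturation}, $\fg$ contains all local fields of $\cB$, and thus $G\subset\cR_0$. For $\phi\in G$ and $h\in\cB$, the field
\[
\phi^*h(x,\mu)=D\phi(x)^{-1}h(\phi(x),\phi_\#\mu)
\]
belongs to $\cB$ and has flow $\phi^{-1}\diamond T_t^h\diamond\phi$. Hence the set $\cH_1\cap\cB$, which is convex and contains $f_0$, is invariant under all the maps $\phi^*$.

\emph{Step 1: amplification.}
Let $h\in\cH_1\cap\cB$. We work in a chart with image $\R^d$. Let $p,v\in\R^d$ satisfy $p\cdot v=1$, and let $\rho\in C_c^\infty(\R^d;[0,1))$. For $\theta\in[0,2\pi]$, we set
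\[
\phi_{\lambda,\theta}(x)=x+\lambda^{-1}\rho(x)\sin(\lambda p\cdot x+\theta)\,v .
\]
For large $\lambda$, this map is increasing on each line parallel to $v$, and replacing $\rho$ by $s\rho$, $0\leq s\leq1$, shows that it belongs to $G$. As $\lambda\to\infty$, it tends uniformly to the identity, and
\[
D\phi_{\lambda,\theta}(x)^{-1}\xi=\xi+\Big(\frac1{1+\rho(x)\cos(\lambda p\cdot x+\theta)}-1\Big)(p\cdot\xi)\,v+\mathrm O(\lambda^{-1}|\xi|).
\]
Averaging in $\theta$, we obtain
\[
\frac1{2\pi}\int_0^{2\pi}\phi_{\lambda,\theta}^*h\,d\theta\longrightarrow h+\big((1-\rho^2)^{-1/2}-1\big)(p\cdot h)\,v\qquad\text{in }\cV .
\]
Every nonnegative $c\in C_c^\infty(\R^d)$ is a uniform limit of functions $(1-\rho^2)^{-1/2}-1$ supported in a fixed compact set. Lemma~\ref{lem:saturation}~(i) gives $h+c\,(p\cdot h)v\in\cH_1$, and then (iii) gives $c\,(p\cdot h)v\in\cH_0$.

By rescaling and passing to the limit, this remains true when $p\cdot v=0$, in which case $v$ may be replaced by $-v$. Therefore $c\,h_i\,\partial_j\in\fg$ for $i\neq j$ and $c\geq0$, and by linearity for every $c\in C_c^\infty(\R^d)$. Here $h_i$ is the $i$th component of $h$ in the chart. Applying this result to the field $c\,h_i\,\partial_j\in\cH_1\cap\cB$, with the indices exchanged, we also obtain $c\,h_i\,\partial_i\in\fg$.

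A partition of unity now shows that $\omega(h)\,e\in\fg$ for every smooth one-form $\omega$ and every smooth compactly supported local field $e$. We take $h=\phi^*f_0$, and we take for $\omega$ the differential of the component of $\phi$ that corresponds to $\kappa$. We conclude that
\begin{equation}\label{module}
e(x)\int\kappa(\phi(x),\phi(y))\,d\mu(y)\quad\text{defines an element of }\fg\qquad\forall\phi\in G .
\end{equation}

\emph{Step 2: all pairwise interactions.}
Fix $x\in M$ and a compact set $Q$. We claim that the constants and the functions $y\mapsto\kappa(\phi(x),\phi(y))$, for $\phi\in G$, span a dense subspace of $C(Q)$. Let $\nu$ be a signed measure on $Q$ that annihilates them. We compose $\phi$ on the right with the flow of a local field $e$ with compact support in $M\setminus\{x\}$, and we differentiate at time zero:
\[
\int\partial_y\kappa(\phi(x),\phi(y))\,D\phi(y)\,e(y)\,d\nu(y)=0 .
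\]
If $\supp\nu$ contains a point $y\neq x$, then $\partial_y\kappa(\phi(x),\phi(y))=0$ for every $\phi\in G$. Since $d\geq2$, the group $G$ acts transitively on pairs of distinct points. Then $\partial_y\kappa$ vanishes off the diagonal, and thus everywhere, which is excluded. Hence $\supp\nu\subset\{x\}$. As $\nu$ has total mass zero, $\nu=0$, which proves the claim.

Using a partition of unity in $x$, we infer that every continuous function on $Q^2$ is a uniform limit of finite sums of functions $c(x)$ and $c(x)\kappa(\phi(x),\phi(y))$, with $c\in C_c^\infty(M)$ and $\phi\in G$. Every tangent kernel is, on $Q^2$, a finite sum of scalar kernels multiplied by local fields. By \eqref{module} and Lemma~\ref{lem:saturation}~(i), $\fg$ therefore contains every pairwise interaction. In particular, it contains a pair given by Theorem~\ref{thm:generic}. Being a Lie algebra, $\fg$ is dense in $\cV$, and the system is universal.
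\end{proof}

\begin{remark}
The assumption $d\geq2$ cannot be dropped. If $M=\R$ and $K$ is nondecreasing in $y$, the comparison principle for scalar equations shows that $T^u(x,\delta_y)$ is nondecreasing in $y$ for every control. This property passes to the limit, and it fails for general nonlocal flows.
\end{remark}

\section{Applications to the control of populations}\label{sec:applications}

Theorems~\ref{thm:cost} and~\ref{thm:operators} below concern arbitrary universal systems. They apply in particular to the generic pairs of Section~\ref{sec:generic} and to the systems of Section~\ref{sec:drift}.

\subsection{Cost independent of the number of agents}

When the duration and the $L^1$ norm of $u$ are bounded, so is the Lipschitz constant of $T^u(\cdot,\mu)$. A very tight cluster therefore cannot be spread at bounded cost. We show that concentration is the only obstruction.

\begin{theorem}\label{thm:cost}
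Let \eqref{system} be universal. For every compact set $Q$ and every $\varepsilon>0$, there is $\eta>0$ with the following property. For all $r,\tau>0$, there is a finite set $\mathcal U$ of controls of duration at most $\tau$ such that
\[
\min_{u\in\mathcal U}W_2(\Phi^u\mu,\nu)<\varepsilon
\]
for all $\mu,\nu\in\cP(Q)$ such that $\mu$ gives mass at most $\eta$ to every open ball of radius $r$.
\end{theorem}

In particular, every atomless law of $\Pc$ can be steered arbitrarily close to every law of $\Pc$. For populations of $N$ agents in $Q$, with at most $\eta N$ agents in each ball of radius $r$, the size of the control and the number of switches are bounded independently of $N$, of the initial positions and of the target.

\begin{proof}
Let $\Omega=M$ if $M$ is compact, and let $\Omega$ be an open ball containing $Q$ otherwise. We choose an $\varepsilon/2$-net $p_1,\dots,p_\ell$ of $Q$, and then $\eta$ such that $(\ell\eta)^{1/2}\operatorname{diam}\Omega<\varepsilon/2$.

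Let $\mu,\nu$ be as in the statement. The law $\nu$ is at distance at most $\varepsilon/2$ from a law $\sum_j\nu_j\delta_{p_j}$. By the Vitali-Besicovitch covering theorem, finitely many small disjoint closed balls of $\Omega$, each of mass at most $\eta$, carry a mass at least $1-\eta$ for $\mu$. We number them, following the order of the line or the cyclic order of the circle if $d=1$, in which case the $p_j$ are numbered in the same way. We divide them into $\ell$ consecutive groups, possibly empty, so that the mass of the $j$th group differs from $\nu_j$ by at most $\eta$.

An isotopy with compact support in $\Omega$ shrinks the balls and moves the $j$th group into an arbitrarily small neighborhood of $p_j$, for every $j$. This matches all the mass except at most $\ell\eta$. We thus obtain $\phi\in G$ with $W_2(\phi_\#\mu,\nu)<\varepsilon$. Since $G\subset\cR_0$, some control $u$ of duration at most $\tau$ satisfies $W_2(\Phi^u\mu,\nu)<\varepsilon$.

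By continuity, the same control works in a neighborhood of $(\mu,\nu)$. The mass of an open ball is lower semicontinuous, so that the pairs under consideration form a compact set. Finitely many controls therefore suffice.
\end{proof}

For a fixed number of agents, the density of the Lie algebra also gives exact controllability. The generic $N$-body fields of \cite{AL} can thus be replaced by two pairwise interactions, independent of $N$.

\begin{corollary}
Let $d\geq2$, and let $(f,g)$ be as in Theorem~\ref{thm:generic}. For every $N$, system \eqref{two} can steer any configuration of $N$ distinct labelled agents exactly to any other.
\end{corollary}

\begin{proof}
At a configuration of distinct points with empirical law $\mu$, the continuous linear map $w\mapsto(w(x_i,\mu))_{1\leq i\leq N}$ sends $\cV$ onto the tangent space of $M^N$. So does its restriction to the dense subspace $\Lie(f,g)$. Particle realizations preserve brackets \cite[Proposition~2.9]{BHPT}, and the space of configurations is connected. The Chow-Rashevskii theorem applies.
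\end{proof}

\subsection{Continuous maps between measures}

Let $\cP_2(\R^d)$ be the space of laws with finite second moment. We show that a single control can assign its own target to each law of a compact family.

\begin{theorem}\label{thm:operators}
Let \eqref{system} be universal on $M=\R^d$. Let $Q$ be compact, and let $\mathcal C\subset\cP(Q)$ be a compact set of laws whose first marginals have no atoms, for instance of absolutely continuous laws. For every continuous map $F:\mathcal C\to\cP_2(\R^d)$ and all $\varepsilon,\tau>0$, there is a control $u$ of duration at most $\tau$ such that
\[
W_2(\Phi^u\mu,F(\mu))<\varepsilon\qquad\forall\mu\in\mathcal C .
\]
\end{theorem}

As in \cite{FNC}, the destination of an agent is determined by its rank. However, a nonlocal field only has access to the current law, and not to the initial one. We therefore record the information needed in the positions of a small fraction of the agents.

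\begin{proof}
Since $\cR_0$ is stable under composition, it suffices to approximate $F$ by finite compositions of flows of admissible fields. We write $x=(s,z)\in\R\times\R^{d-1}$. Let $q_\mu\in L^2(0,1)$ be the quantile function of the first marginal of $\mu$, so that $\|q_\mu-q_\nu\|_{L^2}$ is the $W_2$ distance between first marginals.

\emph{Step 1: reductions.}
By a partition of unity on $\mathcal C$ and the convexity of $W_2^2$, we may assume that all the laws $F(\mu)$ are supported in one finite set, whose points have distinct first coordinates. This set lies in the graph of some $\zeta\in C_b^\infty(\R;\R^{d-1})$. In large time, the flow of $(0,\zeta(s)-z)$ converges locally uniformly to the Lipschitz map $(s,z)\mapsto(s,\zeta(s))$. It thus suffices to approximate the first marginal of $F(\mu)$, which we do with fields $(H(s,\mu),0)$.

A second partition of unity approximates $q_{F(\mu)}$ in $L^2$, uniformly on $\mathcal C$, by a sum $\sum_{i=1}^\ell a_i(\mu)q_i$. The functions $q_i$ can be taken Lipschitz and nondecreasing on $[0,1]$, and constant near $1$. The weights $a_i\geq0$ have sum one on $\Pc$. We take them Lipschitz for the bounded-Lipschitz distance, and hence for $W_2$ and for total variation.

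Let $\chi$ be a smooth nondecreasing function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $\eta>0$, we define the smoothed rank
\[
R(s,\mu)=\int\chi\big((s-s')/\eta\big)\,d\mu(s',z').
\]
The two fields used below are admissible and satisfy $\partial_sH\geq-1$. Their flows preserve the order of the first coordinates, and multiply their mutual distances by at least $e^{-t}$. Each agent therefore keeps its rank $r$, namely the mass lying to its left. By compactness of $\mathcal C$, the first marginals give uniformly small mass to short intervals. Hence $R=r+\mathrm o(1)$ along trajectories as $\eta\to0$, uniformly on $\mathcal C$ and on bounded time intervals.

\emph{Step 2: writing.}
Let $\delta>0$ be so small that the $q_i$ are constant on $[1-2\delta,1]$. We choose disjoint compact intervals $I_0<\dots<I_\ell$ of positive length in $(1-\delta,1)$. For $1\leq i\leq\ell$, let $\beta_i$ be a smooth nondecreasing function equal to $0$ near $[0,\max I_{i-1}]$ and to $1$ near $[\min I_i,1]$. Let $\Delta_i(\mu)\geq0$ be the mean of $q_\mu$ on $I_i$ minus its mean on $I_{i-1}$. This is a Lipschitz function of $\mu$.

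For $\Lambda\geq1$, we follow the field $H=\Lambda\sum_ia_i(\mu)\beta_i(R(s,\mu))$ during a unit time, and we denote the resulting curve by $\mu_t$. For small $\eta$, the agents of rank at most $1-\delta$ do not move, so that $a_i(\mu_t)=a_i(\mu)+\mathrm O(\delta)$. Those of rank in $I_i$ have velocity $\Lambda\sum_{j\leq i}a_j(\mu_t)$. Hence $\Delta_i(\mu_1)=\Delta_i(\mu)+\Lambda\int_0^1a_i(\mu_t)\,dt$. Since $\sum_i\Delta_i(\mu)\leq\operatorname{diam}Q$, we obtain
\[
\sum_j\Delta_j(\mu_1)\geq\Lambda,\qquad
\alpha_i:=\frac{\Delta_i(\mu_1)}{\sum_j\Delta_j(\mu_1)}=a_i(\mu)+\mathrm O(\delta+\Lambda^{-1}).
\]

\emph{Step 3: reading.}
During a time $t_*$, we now follow the field
\[
H(s,\mu)=\frac{\sum_i\Delta_i(\mu)\,q_i(R(s,\mu))}{\max\big(\sum_j\Delta_j(\mu),\Lambda e^{-t_*}\big)}-s .
\]
For small $\eta$, the first term is the same for all the agents of rank larger than $1-\delta$. Each $\Delta_i$ therefore decays exactly as $e^{-t}$, and the coefficient of $q_i$ remains equal to $\alpha_i$. The final first coordinate of an agent of rank $r$ is
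\[
\sum_ia_i(\mu)q_i(r)+\mathrm O\big(\delta+\Lambda^{-1}+\Lambda e^{-t_*}\big)+\mathrm o(1)\qquad(\eta\to0),
\]
uniformly on $\mathcal C$. We conclude by choosing $\delta$, $\Lambda$, $t_*$ and $\eta$, in this order.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Two generic pairwise interactions, or one nontrivial interaction and finitely many external fields when $d\geq2$, reproduce all mean-field flows to any accuracy. The controls are independent of the state and of the size of the population. Our arguments leave the following questions open.

\paragraph{Rates and robustness.}
The cost in Theorem~\ref{thm:cost} is uniform in $N$, but Baire's theorem and compactness give no estimate in terms of $\varepsilon$. We also do not know whether the residual set of Theorem~\ref{thm:generic} can be taken open, or whether the density holds in topologies involving derivatives.

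\paragraph{Symmetries and unbounded supports.}
Two convolution fields commute with translations \cite[Section~5.1]{BHPT}, so that they never form a universal pair. It would be interesting to identify the closure of their Lie algebra for generic kernels. On $\R^d$, the extension of Theorem~\ref{thm:generic} to laws with unbounded support would require excluding common equilibria with infinitely many distant atoms, which the count in Proposition~\ref{prop:transversality} does not do.

\appendix
\section{Appendix}

\subsection{Pullback by a nonlocal flow}

\begin{lemma}\label{lem:pullback}
For $f\in\cI$ and $t\in\R$, there is a linear map $U_t^f:\cV\to\cV$, with $U_0^f=\operatorname{Id}$, such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the map $(f,t,w)\mapsto U_t^fw$ is continuous;
\item given $f$, a compact set $Q$ and $t_0>0$, there are $C>0$ and a compact set $Q'$ such that $\|U_t^fw\|_Q\leq C\|w\|_{Q'}$ for $|t|\leq t_0$ and $w\in\cV$;
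\item for $w\in\cB$, we have $\frac d{dt}U_t^fw=U_t^f\br fw$ in $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in\cP(Q)$, let $\Psi_t$ be the flow of $\widehat f$ on $C(Q;\R^n)$, and let $X_t=T_t^f(\cdot,\mu)|_Q$ be its trajectory issued from the inclusion. We set
\[
U_t^fw(\cdot,\mu)|_Q=D\Psi_{-t}(X_t)\,\widehat w(X_t).
\]
Restriction to a smaller compact set containing $\supp\mu$ commutes with the lifts, and thus this definition does not depend on $Q$. The field obtained is tangent to $M$, because $\Psi_{-t}$ preserves $C(Q;M)$.

The map $(f,\mu,X,Y)\mapsto(\widehat f(X),D\widehat f(X)Y)$ is continuous, and it is locally Lipschitz in $(X,Y)$, locally uniformly in $(f,\mu)$. The solutions of the lifted equation and of its variational equation therefore depend continuously on time, on the initial data and on $(f,\mu)$. Since $w$ is uniformly continuous on every $\cX_{Q'}$, the right-hand side above is a continuous function of $(f,t,w,\mu)$ with values in $C(Q;\R^n)$. This proves that $U_t^fw\in\cV$, and (i) follows from the compactness of $\cP(Q)$.

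Since $\widehat f$ and $D\widehat f$ are bounded independently of $\mu$, the maps $X_t$ take values in a fixed compact set $Q'$ for $|t|\leq t_0$, and $\|D\Psi_{-t}\|\leq e^{C|t|}$. This gives (ii). For fixed $\mu$, (iii) is the usual formula for the derivative of a pullback, combined with $[\widehat f,\widehat w](X_t)=\widehat{\br fw}(X_t)$. Its right-hand side is continuous in $\cV$ by (i), so that the derivative exists in $\cV$.
\end{proof}

\subsection{Overdetermined systems}

We recall the elementary case of the transversality theorem used in Proposition~\ref{prop:transversality}.

\begin{lemma}\label{lem:sard}
Let $\mathcal E$ be a Fr\'echet space, and let $Y$ be a second countable manifold of dimension less than $\ell$. Let $\Theta:\mathcal E\times Y\to\R^\ell$ be continuous and smooth in its second variable. Assume that $\Theta(\cdot,y)$ is affine and onto for every $y$. Then $\Theta(v,\cdot)$ has no zero for $v$ in a residual subset of $\mathcal E$.
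\end{lemma}

\begin{proof}
We cover $Y$ by countably many compact coordinate balls $B$, for each of which there is an $\ell$-dimensional subspace $\mathcal E_B$ on which the linear part of $\Theta(\cdot,y)$ is invertible for all $y\in B$. The set of $v$ such that $\Theta(v,\cdot)$ has no zero in $B$ is open. In each affine subspace $v_0+\mathcal E_B$, its complement is the image of $B$ under a smooth map, and thus has measure zero. This set is therefore dense. We take the intersection over the balls $B$.
\end{proof}

\end{document}
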